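\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\cl}{cl}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On predictive sets for zero entropy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sets of times from which every zero entropy process can be
predicted. Chandgotia and Weiss proved that such sets are SIP$^*$ and asked
whether the converse holds. We show that it fails, even for a set which
predicts all Gaussian processes of zero entropy. On the other hand, it is enough
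to test predictivity on mixing processes. We show that two predictive sets can
be disjoint, and that the predictive sets form a complete coanalytic family, so
that no Borel criterion describes them. Finally, we prove that neither the set
$\{n:\|n^2\alpha\|<\varepsilon\}$ nor the Thue--Morse set is predictive.
Altogether this answers eight questions of Chandgotia and Weiss.
\end{abstract}

\maketitle

\section{Introduction}

A finite-valued stationary process $(X_n)_{n\in\Z}$ has entropy zero exactly when
$X_0$ is a function of $X_1,X_2,\ldots$. Fewer observations are often enough. The
even times always suffice, for instance, while the odd times do not. Following
Chandgotia and Weiss \cite{CW}, we call a set $P\subseteq\N$ \emph{predictive} if,
in every such process of entropy zero, $X_0$ is measurable with respect to
$(X_p)_{p\in P}$. By time reversal, it makes no difference whether one observes
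at the times $P$ or $-P$.

Chandgotia and Weiss found a sufficient condition and a necessary condition for
predictivity, and raised a series of questions about the gap between them. We
answer Questions 1, 2, 3, 4, 7, 8, 10 and 11 of \cite{CW}, numbered as in the
arXiv version. As far as we know, they have remained open until now.

Our constructions resemble a scheme from Hochman's study of determinism
\cite{Hochman}, which builds on work of Weiss \cite{Weiss}. One proceeds a scale
at a time, taking each new scale so large that the information carried by a zero
entropy process is negligible on it. One then makes a cheap modification which
forces a chosen relation of dependence to hold exactly, and which survives the
later stages. Hochman uses this to write code symbols where a predictor will
find them. We keep the redundancy of a process away from the times
which the predictor is allowed to see. It is the choice of scales in \cite{Hochman} that
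we borrow, for Theorem \ref{thm:mixing}, and none of its theorems is needed.

\subsection{Hiding a symbol}

Given a sequence $s_1,s_2,\ldots$ in $\N$, the positive integers which are finite
sums $\sum\epsilon_is_i$ with $\epsilon_i\in\{-1,0,1\}$ form an \emph{SIP set}. A set
which meets every SIP set is called SIP$^*$. The necessary condition of
\cite[Theorem 2]{CW} is that predictive sets are SIP$^*$, and its proof uses only
Gaussian processes. Question 7 of \cite{CW} asks whether every SIP$^*$ set is
predictive, and Question 10(i) asks whether it is enough to predict the Gaussian
processes of entropy zero. One example shows that both answers are negative.

\begin{thm}\label{thm:digits}
Let $Q\subseteq\Z$ be the set of finite sums $\sum_{i\geq0}\epsilon_i5^i$ with
$\epsilon_i\in\{0,1,-2\}$, and let $P=\N\setminus Q$.
\begin{enumerate}
\item $P$ is SIP$^*$.
\item A measure on the circle whose Fourier coefficients vanish on $P$ is
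absolutely continuous. Consequently, in a Gaussian process of entropy zero,
every $X_n$ lies in the closed linear span of $(X_p)_{p\in P}$.
\item There is a mixing $\{0,1\}$-valued process of entropy zero in which $X_0$
is uniformly distributed and independent of $(X_p)_{p\in P}$.
\end{enumerate}
\end{thm}

Part (2) says that $\Z\setminus P$ is a Riesz set in the sense of Meyer
\cite{Meyer}. Chandgotia and Weiss noticed a close parallel between Riesz sets
and prediction, but left open whether either property implies the other. The
theorem shows that the Riesz property does not imply predictivity.

The mixing in part (3) comes from a general fact.

\begin{thm}\label{thm:mixing}
For every finite-valued process $X$ of entropy zero there is a mixing process $Z$
of entropy zero such that $Z_0$ has the same law as $X_0$ and
\[
H(Z_0\mid Z_n,\ n\in A)\geq H(X_0\mid X_n,\ n\in A)
\qquad\text{for every }A\subseteq\Z .
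\]
In particular, a set which predicts all mixing processes of entropy zero is
predictive.
\end{thm}

This gives a positive answer to Question 10(ii) of \cite{CW}, which asked the
same for ergodic and for weakly mixing processes.

\subsection{Prediction by ordering}

A \emph{return-time set} is a set of the form
$\{n\in\N:m(U\cap T^{-n}U)>0\}$, where $T$ preserves the probability measure $m$
and $m(U)>0$. The sufficient condition of \cite{CW} is that return-time sets are
predictive. The proof reveals the symbols of the process in the order of time.
By revealing them in another order we obtain the following.

\begin{thm}\label{thm:half}
Let $\alpha$ be irrational and $0<\varepsilon<1/2$. Then
\[
P_\alpha=\{n\in\N:n\alpha\in(0,\varepsilon)\bmod1\}
\]
is predictive. However, there is no constant $c$ such that
$H(X_0\mid X_p,\ p\in P_\alpha)\leq c\,h(X)$ for all finite-valued processes.
\end{thm}

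Since $P_\alpha\cap P_{-\alpha}=\emptyset$, we get:

\begin{cor}
There are two disjoint predictive sets. In particular, the predictive sets do
not form a filter.
\end{cor}

Thus the answer to Question 8 of \cite{CW} is positive, and the answers to
Questions 1 and 3 are negative. Question 2, on return-time sets themselves, has
a positive answer. The proof uses only standard facts, and the statement may be
known to experts.

\begin{prop}\label{prop:return}
Every return-time set contains a return-time set of a system of entropy zero.
\end{prop}

Symbols which have been predicted can be used to predict further ones, and this
can go on for arbitrarily many countable stages. As a result, there is a limit
to how simple a characterization of predictive sets can be.

\begin{thm}\label{thm:coanalytic}
The predictive sets form a complete coanalytic subset of $\{0,1\}^{\N}$. In
particular, this subset is not Borel.
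\end{thm}

The corresponding result for Riesz sets is due to Tardivel \cite{Tardivel}.

\subsection{Polynomial phases and the Thue--Morse sequence}

Write $\|t\|$ for the distance from $t$ to the nearest integer. The set
$\{n\in\N:\|n\alpha\|<\varepsilon\}$ contains a return-time set, so it is
predictive. Question 4 of \cite{CW} asks whether the same holds with $n^2$ in
place of $n$, and Question 11 asks about the times at which the Thue--Morse
sequence returns to its initial symbol.

\begin{thm}\label{thm:visit}
Neither of the following sets is predictive:
\begin{enumerate}
\item $\{n\in\N:\|n^\ell\alpha\|<\varepsilon\}$, where $\ell\geq2$, $\alpha$ is
irrational and $0<\varepsilon<1/2$;
\item the set of $n\in\N$ whose binary digits have an even sum.
\end{enumerate}
In each case there is a Gaussian process of entropy zero which the set fails to
predict.
\end{thm}

The sets in (1) meet every IP set, that is, every set of finite sums of an
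infinite sequence \cite{Furstenberg}. So even this property, which is stronger
than SIP$^*$, does not imply predictivity. We do not know what happens if it is
strengthened once more.

\begin{problem}\label{prob:delta}
Suppose that $P\subseteq\N$ meets $A-A$ for every infinite $A\subseteq\N$. Is $P$
predictive?
\end{problem}

\section{Notation}

We write $\N=\{1,2,\ldots\}$, and $[a,b]$ for an interval of integers. Processes
are stationary and indexed by $\Z$. They are finite-valued unless they are said
to be Gaussian. For $A\subseteq\Z$ we write $X_A=(X_n)_{n\in A}$, and
measurability is understood modulo null sets. The entropy of $X$ is
$h(X)=\lim\frac1NH(X_{[1,N]})$. For background on entropy see \cite{Glasner}.

Let $\T=\mathbb{R}/\Z$ and $e(t)=e^{2\pi it}$. Integrals with no measure indicated
are over $\T$, with respect to Lebesgue measure. The Fourier coefficients of a
complex measure $\nu$ are $\hat\nu(n)=\int e(-nt)\,d\nu(t)$, and its
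\emph{spectrum} is the set where they do not vanish. We use two classical facts,
found in \cite{Katznelson}. A measure whose coefficients vanish on $\N$ is
absolutely continuous (the theorem of F. and M. Riesz), and the Fej\'er means of
a singular measure tend to $0$ almost everywhere.

Gaussian processes are centered. If $\mu$ is the spectral measure of such a
process, then $X_n\mapsto e(nt)$ extends to a linear isometry into $L^2(\mu)$. The
process has entropy zero if and only if $\mu$ is singular \cite{delaRue}.

Every integer is uniquely a finite sum $\sum_{i\geq0}\epsilon_i5^i$ with
$\epsilon_i\in[-2,2]$, and every $5$-adic integer is uniquely an infinite sum of
this kind. We call the $\epsilon_i$ its \emph{digits}. The digits in the places
$i<k$ depend only on the residue modulo $5^k$.

\section{Hiding a symbol}

Throughout this section $P$ and $Q$ are as in Theorem \ref{thm:digits}.

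\subsection{The construction}\label{sub:code}

We build a process out of parity checks, one layer for each scale. The checks
link positions along the cycle $0\to1\to2\to0$, whose steps are $1,1,-2$. That a
directed cycle allows one to save a symbol is familiar from index coding
\cite{BBJK}.

Define spaces $W_k$ of words over the field $\mathbb{F}_2$, indexed by
$[0,5^k-1]$, by setting $W_0=\mathbb{F}_2$ and letting $W_{k+1}$ consist of the
concatenations
\[
w_0w_1w_2w_3w_4\qquad\text{with }w_i\in W_k\text{ and }w_0+w_1+w_2=0 .
\]
Then $\dim W_k=4^k$. Let $Q_k$ be the set of elements of $Q$ whose digits vanish
in all places $i\geq k$.

\begin{lem}\label{lem:word}
For every $n\in[0,5^k-1]$ there is a word $c\in W_k$ with $c(n)=1$ whose support is
contained in $n+Q_k$.
\end{lem}

\begin{proof}
For $k=0$ this is clear. Write $n\in[0,5^{k+1}-1]$ as $n=n'+t5^k$ with
$0\leq n'<5^k$ and $0\leq t\leq4$, and let $c'\in W_k$ be a word for $n'$. Put
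$w_t=c'$. If $t\leq2$, also put $w_{t'}=c'$, where $t'\in\{0,1,2\}$ and
$t'\equiv t+1\bmod3$. Let the remaining blocks be zero. The resulting word belongs
to $W_{k+1}$. Since $t'-t\in\{1,-2\}$, its support lies in
$n+Q_k+\{0,5^k,-2\cdot5^k\}=n+Q_{k+1}$.
\end{proof}

Form a two-sided sequence by concatenating independent, uniformly distributed
elements of $W_k$, and shift it by an independent amount which is uniform in
$[0,5^k-1]$. Its law $\mu_k$ is stationary. Let $\mu$ be a weak$^*$ limit point of
the $\mu_k$.

\begin{prop}\label{prop:code}
The process with law $\mu$ has entropy zero. In it, $X_0$ is uniform and
independent of $X_{\Z\setminus Q}$.
\end{prop}

\begin{proof}
The shifts of concatenations of words of $W_j$ form a subshift of topological
entropy at most $(4/5)^j\log2$. It carries $\mu_k$ for all $k\geq j$, and hence it
carries $\mu$. Letting $j\to\infty$ shows that the entropy is zero.

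Now consider $\mu_k$, and condition on the shift. To the block containing time
$0$, add the word which Lemma \ref{lem:word} provides for the position of $0$ in
that block. This operation preserves the conditional law, changes $X_0$, and
changes no $X_n$ with $n\notin Q$. So for every finite $F\subseteq\Z\setminus Q$, the
variable $X_0$ is uniform and independent of $X_F$ under $\mu_k$. This property
passes to the weak$^*$ limit.
\end{proof}

\subsection{Passing to a mixing process}

The process just constructed is not mixing. To repair this we interleave
infinitely many independent copies of it, in the manner of a divide and color
model \cite{ST}. As in \cite{Hochman}, there is room for them because each scale
can be chosen after the number of copies that it must hold.

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Let $\Sigma$ be the alphabet of $X$. Fix a non-atomic mixing system of entropy
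zero, such as the one in \cite{Ornstein}. By Rokhlin's lemma it has sets of
measure $1/2$ which are as close to invariant as we like. Hence for every
$\delta>0$ there is a mixing $\{0,1\}$-valued process $S$ of entropy zero with $S_0$
uniform and $\Pr(S_0\neq S_1)<\delta$.

We choose independent processes $S^1,S^2,\ldots$ of this kind, and integers
$1=N_0<N_1<\cdots$, as follows. Given $N_{k-1}$, choose $S^k$ with
\[
\Pr(S^k_0\neq S^k_1)<2^{-k}/N_{k-1}.
\]
Then choose $N_k$ so large that, for $I_k=[1,N_k]$,
\begin{equation}\label{eq:room}
H(S^1_{I_k},\ldots,S^k_{I_k})+2^kH(X_{I_k})\leq N_k/k .
\end{equation}
This is possible because all the processes involved have entropy zero.

Let $\mathbf S=(S^k)_{k\geq1}$. Call two integers $n,n'$ equivalent if
$S^k_n=S^k_{n'}$ for every $k$. Given $\mathbf S$, let the restrictions $Z_C$ to the
different classes $C$ be independent, with $Z_C$ distributed like $X_C$. Since $X$
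and $\mathbf S$ are stationary, so is $(\mathbf S,Z)$, and $Z_0$ has the law of $X_0$.
If $C_0$ denotes the class of $0$, then for $A\subseteq\Z$,
\[
H(Z_0\mid Z_A)\geq H(Z_0\mid Z_A,\mathbf S)=\E\,H(X_0\mid X_{A\cap C_0})
\geq H(X_0\mid X_A).
\]

To estimate the entropy, let $G_k$ be the event that $S^i$ is constant on $I_k$ for
all $i>k$. Its complement has probability at most
$\sum_{i>k}N_k2^{-i}/N_{i-1}\leq2^{-k}$. On $G_k$, the partition of $I_k$ into
classes has at most $2^k$ cells and is determined by
$S^1_{I_k},\ldots,S^k_{I_k}$. Each cell contributes at most $H(X_{I_k})$ to the
conditional entropy of $Z_{I_k}$. Conditioning on these variables and on whether
$G_k$ occurs, and using \eqref{eq:room}, we find
\[
H(Z_{I_k})\leq\log2+N_k/k+2^{-k}N_k\log|\Sigma| .
\]
Hence $h(Z)=0$.

It remains to check mixing. For fixed $i,j$ and $K$,
\[
\Pr(i\text{ is equivalent to }j+n)\leq\prod_{k\leq K}\Pr(S^k_i=S^k_{j+n})
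\longrightarrow2^{-K}\qquad(n\to\infty).
\]
So for a finite interval $I$, the probability that some class meets both $I$ and
$I+n$ tends to $0$. When no class does, $Z_I$ and $Z_{I+n}$ are conditionally
independent given $\mathbf S$. Thus for functions $f,g$ on $\Sigma^I$,
\[
\E\big[f(Z_I)g(Z_{I+n})\big]
=\E\big[\E(f(Z_I)\mid\mathbf S)\,\E(g(Z_{I+n})\mid\mathbf S)\big]+o(1).
\]
The process $\mathbf S$ is a countable product of mixing processes, so it is
mixing. Therefore the right side tends to $\E f(Z_I)\cdot\E g(Z_I)$.
\end{proof}

\subsection{Gaussian processes are predicted}

The construction of Section \ref{sub:code} has no Gaussian analog. The reason is
that no two of the digits $1,-2$, equal or not, add up to $0$ modulo $5$. This
leads to a subharmonicity inequality of the type found by Chao and Taibleson
\cite{CT} and Janson \cite{Janson}. We include the proof. Let $\omega=e(1/5)$.

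\begin{lem}\label{lem:subharmonic}
There is $p\in(0,1)$ such that for all $u,a,b\in\mathbb{C}$,
\[
|u|^p\leq\frac15\sum_{j=0}^4|u+\omega^ja+\omega^{-2j}b|^p .
\]
\end{lem}

\begin{proof}
We may assume that $u=1$. Put $z_j=\omega^ja+\omega^{-2j}b$ and
$\rho^2=|a|^2+|b|^2$. The averages over $j$ of $z_j$, $z_j^2$ and $|z_j|^2$ are $0$,
$0$ and $\rho^2$, so the average of $(\operatorname{Re}z_j)^2$ is $\rho^2/2$. For
small $z$, uniformly in $p\in[1/2,1]$,
\[
|1+z|^p=1+p\operatorname{Re}z+\tfrac p2|z|^2
+\tfrac{p(p-2)}2(\operatorname{Re}z)^2+O(|z|^3).
\]
Hence the average of $|1+z_j|^p$ is $1+p^2\rho^2/4+O(\rho^3)$. So there is $\rho_0>0$
such that the inequality holds for $\rho\leq\rho_0$ and all $p\in[1/2,1]$. It also
holds for these $p$ when $\rho\geq26$, since some $|z_j|$ is at least $\rho$.

Suppose that $\rho_0\leq\rho\leq26$. For $p=1$ the inequality is the triangle
inequality, and it is strict: equality would force all $z_j$ to be real, and then
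$\sum z_j^2=0$ would give $\rho=0$. By compactness, it holds on this range for all
$p$ close enough to $1$.
\end{proof}

The use of exponents $p<1$ in the next lemma goes back at least to Shapiro
\cite{Shapiro}.

\begin{lem}\label{lem:meanzero}
If $\nu$ is a singular measure with spectrum in $Q$, then $\hat\nu(0)=0$.
\end{lem}

\begin{proof}
Let $f$ be a trigonometric polynomial with spectrum in $Q$, and let $f_k$ be the
sum of its terms with frequencies in $5^k\Z$. Each such frequency is congruent to
$0$, $5^k$ or $-2\cdot5^k$ modulo $5^{k+1}$. Grouping the terms accordingly gives
\[
f_k(t+j5^{-k-1})=f_{k+1}(t)+\omega^ja(t)+\omega^{-2j}b(t)
\]
for suitable $a,b$. Lemma \ref{lem:subharmonic} now yields
$\int|f_{k+1}|^p\leq\int|f_k|^p$. Since $f_k=\hat f(0)$ for large $k$, we get
$|\hat f(0)|^p\leq\int|f|^p$.

Apply this to the Fej\'er means of $\nu$. They are bounded in $L^1$ and tend to $0$
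almost everywhere, so the integrals of their $p$-th powers tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digits}]
(1) Consider the SIP set generated by $s_1,s_2,\ldots$, and choose $k$ so that
$5^k$ does not divide $s_1$. By the pigeonhole principle there is a sum $t>s_1$ of
terms with distinct indices $i\geq2$ which is divisible by $5^k$. Both $t+s_1$ and
$t-s_1$ lie in the SIP set. Their lowest non-zero digits are negatives of each
other, so they cannot both belong to $Q$.

(2) We use Meyer's localization argument \cite{Meyer}. Suppose that $\hat\nu$
vanishes on $P$, and let $\nu_s$ be the singular part of $\nu$. Let $\rho_{n,k}$ be
the finitely supported measure whose Fourier transform is the indicator of
$n+5^k\Z$. Convolution with it preserves both singularity and absolute
continuity.

If $n\notin Q$, then $n+5^k\Z$ is disjoint from $Q$ for some $k$. The coefficients
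of $\nu*\rho_{n,k}$ then vanish on $\N$, so this measure is absolutely continuous,
and $\nu_s*\rho_{n,k}=0$. Thus the spectrum of $\nu_s$ lies in $Q$. If $n\in Q$,
choose $k$ with $n\in Q_k$. Then $Q\cap(n+5^k\Z)=n+5^kQ$, so the singular measure
$e(-nt)\cdot(\nu_s*\rho_{n,k})$ has spectrum in $5^kQ\subseteq Q$. By Lemma
\ref{lem:meanzero}, $\hat\nu_s(n)=0$. Hence $\nu_s=0$.

Now let $\mu$ be the spectral measure of a Gaussian process of entropy zero. If
$f\in L^2(\mu)$ is orthogonal to $e(nt)$ for all $n\in P$, then $f\mu$ is singular
and its coefficients vanish on $P$. So $f=0$, and these characters span
$L^2(\mu)$.

(3) Apply Theorem \ref{thm:mixing} to the process of Proposition
\ref{prop:code}. The resulting process satisfies
$H(Z_0\mid Z_P)\geq\log2=H(Z_0)$.
\end{proof}

\section{Prediction by ordering}

\subsection{Generalities}

For $A\subseteq\Z$, let $\cl A$ be the set of $n\in\Z$ such that $X_n$ is
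measurable with respect to $X_A$ in every process of entropy zero. This
operation is monotone, commutes with translations, and satisfies
$A\subseteq\cl A=\cl(\cl A)$. A set $P\subseteq\N$ is predictive if and only if
$0\in\cl P$.

The following lemma is the argument of \cite[Theorem 1]{CW} with the order of
time replaced by an arbitrary order. Orders other than that of time are a
standard tool in entropy theory; see \cite{AMR}.

\begin{lem}\label{lem:order}
Let $A\subseteq\Z$ and $c>0$. Suppose that for all large $N$ there are distinct
$a_1,\ldots,a_m\in[1,N]$, with $m\geq cN$, such that $a_i-a_j\in A$ whenever $i<j$.
Then $0\in\cl A$.
\end{lem}

\begin{proof}
By the chain rule and stationarity,
\[
H(X_{[1,N]})\geq\sum_{j=1}^mH(X_{a_j}\mid X_{a_1},\ldots,X_{a_{j-1}})
\geq cN\,H(X_0\mid X_A).
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

Listing the multiples of $M$ in decreasing order, we see in particular that
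\begin{equation}\label{eq:progression}
n\in\cl(n+M\N)\qquad\text{for all }n\in\Z\text{ and }M\in\N .
\end{equation}

\subsection{One-sided Bohr sets}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Let $A=\{n\in\Z:n\alpha\in(0,\varepsilon)\bmod1\}$. We first show that
$A\subseteq\cl P_\alpha$. Fix $n\in A$. Choose $M>|n|$, and $\delta>0$ such that
$n\alpha+(-\delta,\delta)\subseteq(0,\varepsilon)$ modulo $1$. List, in decreasing
order, the multiples $a$ of $M$ in $[1,N]$ with $a\alpha\in[0,\delta)$ modulo $1$. By
equidistribution there are $(\delta/M+o(1))N$ of them. For $i<j$ we have
$a_i-a_j\geq M$ and $\|(a_i-a_j)\alpha\|<\delta$, so $a_i-a_j\in P_\alpha-n$. By Lemma
\ref{lem:order}, $n\in\cl P_\alpha$.

Next, take the integers $a\in[1,N]$ for which the fractional part of $a\alpha$ is
less than $\varepsilon$, and list them in decreasing order of that fractional
part. There are $(\varepsilon+o(1))N$ of them, and $a_i-a_j\in A$ for $i<j$. So
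$0\in\cl A\subseteq\cl P_\alpha$.

For the second statement, fix $k\in\N$ and choose $d\in\N$ with
$d\alpha\in(-\frac1{2k},0)$ modulo $1$. None of $d,2d,\ldots,kd$ belongs to
$P_\alpha$. Divide $\Z$ into intervals of length $kd$, with a uniformly random
phase. In each interval, independently, write a uniformly random binary word of
length $d$ repeated $k$ times. This process has entropy $(\log2)/k$. Given the
phase, $X_0$ is independent of all symbols except those at the times $jd$ with
$|j|<k$. Hence $H(X_0\mid X_{P_\alpha})=\log2$, and $k$ was arbitrary.
\end{proof}

\subsection{Return-time sets}

\begin{proof}[Proof of Proposition \ref{prop:return}]
The return-time set of $U$ depends only on the law of the process
$X_n=1_U\circ T^n$, so we may take $T$ to be the two-sided shift of this process.
Let $\mathcal F_n$ be the $\sigma$-algebra generated by $X_n,X_{n+1},\ldots$. Then
$\Pi=\bigcap_n\mathcal F_n$ is the Pinsker algebra, and defines a factor of entropy
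zero \cite{Glasner}. Put
\[
f_n=\E(X_0\mid\mathcal F_n),\qquad f=\E(X_0\mid\Pi),\qquad
g_L=\E\Big(\sup_{n\geq L}|f_n-f|\ \Big|\ \Pi\Big).
\]
By the reverse martingale theorem, $g_L\to0$ almost surely. So there are
$\delta>0$ and $L\in\N$ for which the set $V=\{f\geq\delta,\ g_L<\delta^2\}\in\Pi$ has
positive measure. For $n\geq L$,
\[
\E(X_0X_n\mid\Pi)=\E(f_nX_n\mid\Pi)\geq f\cdot(f\circ T^n)-g_L,
\]
and the right side is positive on $V\cap T^{-n}V$. Thus every return time
$n\geq L$ of $V$ is a return time of $U$. In the product of the Pinsker factor
with the rotation on $\Z/L\Z$, the set $V\times\{0\}$ has the required property.
\end{proof}

\subsection{There is no Borel criterion}

\begin{proof}[Proof of Theorem \ref{thm:coanalytic}]
Fix a finite alphabet. The entropy $h(\mu)$ is a Borel function of the stationary
law $\mu$, and
\[
H_\mu(X_0\mid X_P)=\inf_NH_\mu(X_0\mid X_{P\cap[1,N]})
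\]
is a Borel function of $(\mu,P)$. Projecting, and taking a union over alphabets,
we see that the non-predictive sets form an analytic family.

For completeness of the complementary family, we give a continuous reduction
from the well-founded trees on $\N$, which form a complete coanalytic set
\cite{Kechris}. Fix an injection $\kappa$ from the finite sequences of natural
numbers into $\N$. For a tree $\tau$, let $Q_\tau$ be the set of sums
\[
\sum_{s\in C}\pm5^{\kappa(s)},
\]
where $C$ is a finite, possibly empty, chain in $\tau$. Let
$P_\tau=\N\setminus Q_\tau$. By uniqueness of digits, whether $n\in P_\tau$ depends on
finitely many nodes, so $\tau\mapsto P_\tau$ is continuous. If $\tau$ has an infinite
branch, then $Q_\tau$ contains an SIP set, and $P_\tau$ is not predictive by
\cite[Theorem 2]{CW}.

Suppose that $\tau$ is well-founded. Consider a $5$-adic integer in the closure of
$Q_\tau$. Its digits are $0$ or $\pm1$, and every finite set of its non-zero places
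is the image under $\kappa$ of a chain in $\tau$. So all its non-zero places come
from one chain, which must be finite. Thus $Q_\tau$ is a countable compact subset
of the $5$-adic integers.

Let $K=\Z\setminus\cl P_\tau$. If $n\in\Z\setminus Q_\tau$, then
$n+5^k\N\subseteq P_\tau$ for large $k$, and $n\notin K$ by \eqref{eq:progression}. So
$K\subseteq Q_\tau$. If $K$ were non-empty it would have an isolated point $n$,
since otherwise its closure would be perfect, and hence uncountable. Then
$n+5^k\N\subseteq\cl P_\tau$ for some $k$, and \eqref{eq:progression} would give
$n\in\cl P_\tau$, a contradiction. Hence $K$ is empty and $P_\tau$ is predictive.
\end{proof}

\section{Polynomial phases and the Thue--Morse sequence}

\subsection{Generalities}

The first step is a passage from measures to processes, as in \cite{CW}.

\begin{lem}\label{lem:gaussian}
Suppose that $\nu$ is a singular complex measure with $\hat\nu(0)\neq0$ and
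$\hat\nu(n)=0$ for all $n\in P$. Then $P$ fails to predict some Gaussian process of
entropy zero, and $P$ is not predictive.
\end{lem}

\begin{proof}
Let $\mu$ be the sum of $|\nu|$ and its reflection, and let $X$ be the real
Gaussian process with spectral measure $\mu$. It has entropy zero. The bounded
function $d\nu/d\mu$ is orthogonal in $L^2(\mu)$ to $e(nt)$ for $n\in P$, but not to
$1$. So $X_0$ is not in the closed linear span of $X_P$, and its conditional law
given $X_P$ is a non-degenerate normal law. The signs of the $X_n$ therefore form
a two-valued process of entropy zero which $P$ does not predict.
\end{proof}

A Riesz product cannot serve as $\nu$, because its spectrum contains an IP set.
We shall instead multiply by one factor at a time, and after each multiplication
remove the forbidden frequencies by a correction of very small mass. This is
possible because of two polynomials whose coefficients agree up to sign, one of
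them flat and the other small in $L^1$.

For $j=(j_1,\ldots,j_r)\in\{0,1\}^r$ put $j_0=1$ and
\[
R(j)=j_0j_1+j_1j_2+\cdots+j_{r-1}j_r .
\]
For $M\geq3$, an \emph{$(r,M)$-cube} is a family of integers
\[
y(j)=d_0+j_1d_1+\cdots+j_rd_r,\qquad j\in\{0,1\}^r,
\]
where $d_0\geq M$ and $d_i\geq Md_{i-1}$ for $1\leq i\leq r$. To a cube we associate
\[
B(t)=2^{-r/2}\sum_j(-1)^{R(j)}e(y(j)t),\qquad
D(t)=2^{-r/2}\sum_je(y(j)t),\qquad
b=\frac{B+\overline B}{\sqrt8}.
\]
The first of these is a Rudin--Shapiro polynomial \cite{Rudin}.

\begin{lem}\label{lem:cube}
\begin{enumerate}
\item We have $-1\leq b\leq1$, and the spectra of $b$ and $b^2-\frac14$ are disjoint
from $(-M,M)$.
\item For fixed $r$, we have $\int|D|\to(\sqrt8/\pi)^r$ as $M\to\infty$, uniformly
over all $(r,M)$-cubes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z_i=e(d_it)$. Define $A_0=1$, $A_0'=-1$, and
\[
A_i=A_{i-1}+z_iA'_{i-1},\qquad A'_i=A_{i-1}-z_iA'_{i-1}.
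\]
By induction, $A_r=\sum_j(-1)^{R(j)}z_1^{j_1}\cdots z_r^{j_r}$, and $A_r'$ is the same
sum with the extra sign $(-1)^{j_r}$. The parallelogram law gives
$|A_r|^2+|A'_r|^2=2^{r+1}$. So $|B|\leq\sqrt2$ and $|b|\leq1$.

The $y(j)$ are at least $M$, and any two of them differ by at least
$d_1/2\geq M$. Hence the only frequency of
$b^2=(B^2+\overline B{}^2+2|B|^2)/8$ in $(-M,M)$ is $0$, and its coefficient is
$1/4$.

(2) If the integers $m_i$ satisfy $|m_i|<M$ and are not all zero, then
$\sum m_id_i\neq0$. So the distribution of $(d_1t,\ldots,d_rt)$ tends to Haar measure
on $\T^r$ as $M\to\infty$. Now use $|D|=2^{-r/2}\prod_{i=1}^r|1+z_i|$ and
$\int|1+e(t)|\,dt=4/\pi$.
\end{proof}

Note that $\sqrt8/\pi<1$. We say that $P\subseteq\N$ is \emph{twisted} if there is a
symmetric set $E\subseteq\Z$ containing $0$ with the following property. For every
finite $F\subseteq E$ and all $r,M$ there is an $(r,M)$-cube such that, for each
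$x\in F$,
\begin{itemize}
\item[(a)] $x+y(j)\in E$ for all $j$;
\item[(b)] the parity of $R(j)$ is constant on the set $\{j:x+y(j)\in P\}$.
\end{itemize}
The parity in (b) is allowed to depend on $x$.

\begin{prop}\label{prop:twisted}
If $P$ is twisted, there is a singular measure $\nu$ with $\hat\nu(0)=1$ and
$\hat\nu(n)=0$ for all $n\in P$.
\end{prop}

\subsection{The construction}

Let $P$ be twisted, and let $E$ be as in the definition. One stage of the
construction is as follows.

\begin{lem}\label{lem:step}
Let $g$ be a trigonometric polynomial with spectrum in $E\setminus P$. Let $\Phi$
be a finite set of continuous functions $\T\to[0,1]$, and let $L,\eta\geq0$ with
$\eta\neq0$. Then there is a trigonometric polynomial $g'$ with spectrum in
$E\setminus P$ such that
\begin{enumerate}
\item $\widehat{g'}(n)=\hat g(n)$ for $|n|\leq L$;
\item $\int\varphi|g'|\leq\int\varphi|g|+\eta$ for all $\varphi\in\Phi$;
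\item $\int|g'|^{1/2}\leq\frac{127}{128}\int|g|^{1/2}+\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F\subseteq E$ be a finite symmetric set containing the spectrum of $g$. Put
$\eta'=\min(\eta/2,\eta^2/4)$, and fix $r$ so that
\[
(\sqrt8/\pi)^r\sum_{x\in F}|\hat g(x)|<\eta' .
\]
For a large $M>L+\max F$, take an $(r,M)$-cube satisfying (a) and (b). For
$x\in F$, choose $s_x=\pm1$ such that $(-1)^{R(j)}=s_x$ whenever $x+y(j)\in P$. Define
\[
w(t)=\frac{D(t)}{\sqrt8}\sum_{x\in F}s_x\hat g(x)e(xt),\qquad g'=g\cdot(1+b)-w .
\]
Equivalently,
\[
g'=g+\frac{g\overline B}{\sqrt8}
+\frac1{\sqrt8}\sum_{x\in F}\hat g(x)e(xt)\,(B-s_xD).
\]
The frequencies of $g\overline B$ have the form $x-y(j)$. They are less than $-L$,
and they lie in $E$ by (a) and the symmetry of $E$ and $F$. The frequencies in the
last sum have the form $x+y(j)$. They lie in $E$ and are greater than $L$. By the
choice of $s_x$, the coefficient of $B-s_xD$ at $y(j)$ is zero whenever
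$x+y(j)\in P$. So the spectrum of $g'$ lies in $E\setminus P$, and (1) holds.

By Lemma \ref{lem:cube}(2), $\int|w|\leq\eta'$ once $M$ is large. By Lemma
\ref{lem:cube}(1) and the Cauchy--Schwarz inequality, for every fixed
$\psi\in L^2(\T)$,
\begin{equation}\label{eq:weak}
\int\psi b\to0\quad\text{and}\quad\int\psi b^2\to\frac14\int\psi
\qquad\text{as }M\to\infty .
\end{equation}
Since $1+b\geq0$, we have $|g'|\leq|g|(1+b)+|w|$. Taking $\psi=\varphi|g|$ in
\eqref{eq:weak} gives (2) for large $M$.

Finally, Taylor's theorem gives $\sqrt{1+s}\leq1+s/2-s^2/32$ for $|s|\leq1$. Hence
\[
\int|g'|^{1/2}\leq\int|g|^{1/2}\Big(1+\frac b2-\frac{b^2}{32}\Big)
+\Big(\int|w|\Big)^{1/2}.
\]
The last term is at most $\eta/2$. Taking $\psi=|g|^{1/2}$ in \eqref{eq:weak} gives
(3) for large $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twisted}]
Let $g_0=1$. Given $g_0,\ldots,g_k$, put $\varphi_i=1/(1+|g_i|)$. Obtain $g_{k+1}$
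from $g_k$ by Lemma \ref{lem:step}, with
\[
L=k,\qquad\eta=2^{-k},\qquad\Phi=\{1,\varphi_0,\ldots,\varphi_k\}.
\]
By (2), $\int|g_k|\leq3$ for all $k$, and by (1) each Fourier coefficient is
eventually constant. So the measures $g_k(t)\,dt$ converge weak$^*$ to a measure
$\nu$. It satisfies $\hat\nu(0)=1$, and $\hat\nu$ vanishes on $P$.

By (3), the numbers $a_k=\int|g_k|^{1/2}$ tend to $0$. Since
$s/(1+s)\leq\sqrt s$ for $s\geq0$,
\[
\int(1-\varphi_k)=\int\varphi_k|g_k|\leq a_k .
\]
Thus $\varphi_k\to1$ in Lebesgue measure. On the other hand, (2) gives
\[
\int\varphi_k\,d|\nu|\leq\liminf_{n\to\infty}\int\varphi_k|g_n|
\leq a_k+2^{1-k}\longrightarrow0 .
\]
If $f$ is the density of the absolutely continuous part of $\nu$, it follows that
$\int|f|=\lim_k\int\varphi_k|f|=0$. So $\nu$ is singular.
\end{proof}

\subsection{The two sets are twisted}

\begin{proof}[Proof of Theorem \ref{thm:visit}]
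By Lemma \ref{lem:gaussian} and Proposition \ref{prop:twisted}, it is enough to
show that each set is twisted.

(1) Let $\delta=\min(\frac14,\frac12-\varepsilon)$. Let $E$ be the set of $n\in\Z$ for
which $n^\ell\alpha$ is at distance less than $\delta$ from $0$ or from $\frac12$
modulo $1$. It is symmetric and contains $0$. If $n\in E\cap P$, then it is the
first alternative that holds.

Fix a finite $F\subseteq E$, integers $r,M$, and $\eta>0$. We choose
$d_0,\ldots,d_r$ in turn, growing fast enough to form an $(r,M)$-cube, so that for
$0\leq m\leq r$,
\begin{equation}\label{eq:phase}
\Big\|\Big(x+\sum_{i=0}^mj_id_i\Big)^\ell\alpha-x^\ell\alpha
-\frac12\sum_{i=1}^mj_{i-1}j_i\Big\|\leq(m+1)\eta
\end{equation}
for all $x\in F$ and $j\in\{0,1\}^r$. By Weyl's theorem, the sequence
$v(d)=(d\alpha,d^2\alpha,\ldots,d^\ell\alpha)$ is equidistributed in $\T^\ell$. So we can
take $d$ arbitrarily large with $v(d)$ arbitrarily close to any given point.

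For $m=0$, take $v(d_0)$ close to $0$. Let $m\geq1$, and write
$u=x+\sum_{i<m}j_id_i$, which ranges over a finite set. We have
$u=d_{m-1}(j_{m-1}+\theta)$, where $\theta$ is as small as we wish provided that
$d_{m-1}$ was chosen large enough. Since $\ell\geq2$, we may therefore assume that
\[
|(j_{m-1}+\theta)^{\ell-1}-j_{m-1}|\leq\eta .
\]
Choose $d_m$ with $v(d_m)$ very close to
$\big(1/(2\ell d_{m-1}^{\ell-1}),0,\ldots,0\big)$. By the binomial theorem,
$(u+d_m)^\ell\alpha-u^\ell\alpha$ is then within $\eta/2$, modulo $1$, of
\[
\frac{\ell u^{\ell-1}}{2\ell d_{m-1}^{\ell-1}}=\frac12(j_{m-1}+\theta)^{\ell-1},
\]
and so within $\eta$ of $j_{m-1}/2$. This proves \eqref{eq:phase} when $j_m=1$.
When $j_m=0$ it follows from the previous step.

For $m=r$, the estimate says that $(x+y(j))^\ell\alpha$ is within $(r+1)\eta$ of
$x^\ell\alpha+R(j)/2$. As $F$ is finite, for small $\eta$ this gives (a). It also
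shows that, for given $x$, the parity of $R(j)$ decides whether
$(x+y(j))^\ell\alpha$ is near $0$ or near $\frac12$. This gives (b).

(2) Take $E=\Z$, and write $s(n)$ for the sum of the binary digits of $n$. Given
$F,r,M$, choose $a_0<a_1<\cdots<a_{r+1}$ with $2^{a_0}>|x|$ for all $x\in F$ and with
$a_{i+1}\geq a_i+2$. If the gaps are large enough, the numbers
$d_i=2^{a_i}+2^{a_{i+1}}$ define an $(r,M)$-cube. For $x\in F$,
\[
x+y(j)=(x+2^{a_0})+\sum_{i=1}^r(j_{i-1}+j_i)2^{a_i}+j_r2^{a_{r+1}} .
\]
The summands are non-negative and occupy disjoint sets of binary places. Also
$s(j_{i-1}+j_i)=j_{i-1}+j_i-j_{i-1}j_i$. Hence
\[
s(x+y(j))=s(x+2^{a_0})+1+2\sum_{i=1}^rj_i-R(j),
\]
which gives (b). Condition (a) is trivial.
\end{proof}

\subsection{Further comments}

Predictive sets predict all Gaussian processes of entropy zero, and sets with
the latter property are SIP$^*$ \cite{CW}. Theorems \ref{thm:digits} and
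\ref{thm:visit} show that neither implication can be reversed. By Theorem
\ref{thm:mixing}, the sets in Theorem \ref{thm:visit} also fail to predict some
two-valued mixing process of entropy zero.

We have not answered Questions 5, 6 and 9 of \cite{CW}. Question 5 asks whether
the shifts of a predictive set which are again predictive occur with bounded
gaps. Question 6 concerns the sets on which a real positive definite sequence
exceeds $-\varepsilon$, and a positive solution of Problem \ref{prob:delta} would
answer it. Question 9 asks whether, for a non-predictive $P$, one can always make
$X_0$ independent of $X_P$ in some process of entropy zero. This is so for the set
in Theorem \ref{thm:digits}. The measures in Proposition \ref{prop:twisted} need
not be positive, however, and our argument does not give independence for the
sets in Theorem \ref{thm:visit}.

\end{document}
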